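\documentclass[12pt]{article}
\usepackage[utf8]{inputenc}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{a4wide}
\usepackage{hyperref}
\numberwithin{equation}{section}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}{Lemma}[section]
\newtheorem{proposition}{Proposition}[section]
\newtheorem{definition}{Definition}[section]
\newtheorem{remark}{Remark}[section]

\newcommand{\rn}{\mathbb{R}^N}
\newcommand{\X}{\mathcal{X}_0}
\newcommand{\J}{\mathcal{J}}
\newcommand{\I}{\mathcal{I}}
\newcommand{\K}{\mathcal{K}}
\newcommand{\M}{\mathcal{M}}
\newcommand{\T}{\mathcal{T}}
\newcommand{\Lo}{\mathcal{L}_{p,q}}
\newcommand{\pair}[2]{\langle\!\langle \Lo(#1),#2\rangle\!\rangle}
\DeclareMathOperator*{\essinf}{ess\,inf}

\title{The isocritical mixed local-nonlocal $(p,q)$ Laplacian:\\ short proofs of existence and sharp decay}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
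\maketitle

\begin{abstract}
Let $N\ge2$, $1<p<N$, $0<s<1$, and let $q$ be determined by $p^*=q_s^*$. We give short proofs of the theorems of Gupta, Malhotra and Sreenadh on the equation
\[
-\Delta_pu+(-\Delta)_q^su=|u|^{p^*-2}u\qquad\text{in }\rn .
\]
We obtain: (i) a positive, radially nonincreasing ground state, by cutting a minimising sequence at two heights; (ii) the upper bound $U\le c_2|x|^{-(N-p)/(p-1)}$ for positive, radially nonincreasing solutions, from a scalar differential inequality; and (iii) the matching lower bound, from one barrier whose sign is found by inversion in a sphere. The proofs use no Palais--Smale sequences, regularity theory or Harnack inequality. They also cover the exponent $q=p(N-1)/(N-p)$, which was excluded from the original lower bound.
\end{abstract}

\section{Introduction}

Two standard models of nonlinear diffusion are the $p$-Laplacian
\[
-\Delta_pu:=-\operatorname{div}\big(|\nabla u|^{p-2}\nabla u\big),
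\]
which acts at short range, and the fractional $q$-Laplacian
\[
(-\Delta)^s_qu(x):=2\,\mathrm{P.V.}\int_{\rn}\frac{|u(x)-u(y)|^{q-2}(u(x)-u(y))}{|x-y|^{N+sq}}\,dy,
\]
which couples every pair of points. Their sum
\[
\Lo:=-\Delta_p+(-\Delta)_q^s
\]
describes a medium in which both effects occur, for instance a population that spreads by small steps and by long jumps \cite{DV}.

\medskip
For $p=q=2$, regularity and maximum principles for this operator are due to Biagi, Dipierro, Valdinoci and Vecchi \cite{BDVV}. Garain and Kinnunen \cite{GK} proved Harnack inequalities for $p=q$, and De Filippis and Mingione \cite{DM} obtained gradient regularity with different exponents. In another direction, Del Pezzo, Pichucho and Quaas \cite{DPQ} recently proved Liouville theorems for general sums of local and fractional $p$-Laplacians.

\subsection*{Motivation and Isocritical Condition}

The two parts of $\Lo$ have critical exponents $p^*=\frac{Np}{N-p}$ and $q_s^*=\frac{Nq}{N-sq}$. The first belongs to the Sobolev inequality
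\begin{equation}\label{eq:sobolev}
\mathcal S\Big(\int_{\rn}|u|^{p^*}dx\Big)^{p/p^*}\le\int_{\rn}|\nabla u|^p\,dx,
\end{equation}
where $\mathcal S$ denotes the best constant \cite{Ta}. Gupta, Malhotra and Sreenadh \cite{GMS} studied
\begin{equation}\tag{$\mathcal P$}\label{eq:P}
-\Delta_pu+(-\Delta)_q^su=|u|^{p^*-2}u\qquad\text{in }\rn
\end{equation}
when the two exponents agree, a case they call \emph{isocritical}. Our assumptions throughout are
\begin{equation}\label{eq:iso}
N\ge2,\qquad 1<p<N,\qquad 0<s<1,\qquad 1<q<N/s,\qquad p^*=q_s^*.
\end{equation}
One family of dilations then preserves all three terms of the energy, so compactness fails and neither operator is of lower order.

The two theorems of \cite{GMS} assert that \eqref{eq:P} has a radial ground state, and that positive radial decreasing solutions decay like the fundamental solution of the $p$-Laplacian. Our aim is to prove both by shorter arguments. The sequel \cite{MGS} concerns a Pohozaev identity and further existence and nonexistence results for $\Lo$; we do not use it and have not compared its arguments with ours.

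\subsection*{Main results and methodology}

The energy space $\X$, the functional $\J$ and the Nehari manifold $\mathcal N$ are defined in Section~\ref{sec:prelim}. No result of \cite{GMS} is used below. In particular, its logarithmic estimate, strong maximum principle and weak Harnack inequality are not needed, and we do not reprove them.

\bigskip
\noindent\textbf{Existence of a radial ground state (Section~\ref{sec:existence}).}\\
The proof in \cite{GMS} localises a Palais--Smale sequence on annuli, establishes a concentration alternative, and shows that the gradients converge almost everywhere. We take a minimising sequence $u_n$ and cut it at a very small and a very large height. The middle layer $v_n$ converges strongly in $L^{p^*}$. Under such a cut the local energy is additive and the nonlocal energy is superadditive. Hence the remainder $u_n-v_n$ lies below the minimal level, and this forces the limit to be a minimiser.

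The scheme of rearranging, dilating and applying the Brezis--Lieb lemma goes back to Lieb \cite{Li}. Relaxing the Nehari constraint to an inequality is a familiar device (see e.g.\ \cite{IMN}), and cutting along levels is the basis of Maz'ya's truncation method \cite{Ma}. We exclude vanishing by Hardy's inequality, as Sano \cite{Sa} does for \eqref{eq:sobolev}. Her proof goes on to use Ekeland's principle and the convergence of gradients, which the cut makes unnecessary.

\begin{theorem}\label{thm:existence}
Assume \eqref{eq:iso}. Then \eqref{eq:P} has a positive, radially nonincreasing weak solution $u\in\X$ with $\J(u)=\inf_{\mathcal N}\J$.
\end{theorem}

Here $\mathcal N$ is the full Nehari manifold. Being radial, $u$ also minimises $\J$ on the radial part of $\mathcal N$, which is the assertion of \cite[Theorem~1.1]{GMS}.

\bigskip
\noindent\textbf{Sharp two-sided decay (Sections~\ref{sec:comparison} and \ref{sec:decay}).}\\
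The following statement contains \cite[Theorem~1.2]{GMS}.

\begin{theorem}\label{thm:decay}
Assume \eqref{eq:iso} and put $\alpha:=\frac{N-p}{p-1}$. Let $U\in\X$ be a positive, radially nonincreasing weak solution of \eqref{eq:P}.
\begin{enumerate}
\item[\textup{(i)}] \textup{(Upper bound.)} We have $U\in L^{p^*-1}(\rn)$, and for every $x\ne0$
\[
U(x)\le\Big(\omega_N^{-1/p^*}\mathcal S^{-1/p}\|U\|_{p^*-1}^{(p^*-1)/p}\Big)^{p/(p-1)}|x|^{-\alpha}.
\]
\item[\textup{(ii)}] \textup{(Lower bound.)} There is $c=c(N,p,s)>0$ such that for every $|x|\ge1$
\[
U(x)\ge c\,\Big(\inf_{B_1}U\Big)\,|x|^{-\alpha}.
\]
\end{enumerate}
Since $\inf_{B_1}U>0$, there are $0<c_1\le c_2<\infty$ with $c_1|x|^{-\alpha}\le U(x)\le c_2|x|^{-\alpha}$ for $|x|\ge1$.
\end{theorem}

For the upper bound, \cite{GMS} proves $U\in L^\infty$, then $U\in L^{p^*-1}$, and finally tests the equation with $\min\{U,t\}$, following Brasco, Mosconi and Squassina \cite{BMS}. The last test function is in fact enough. The argument we give is a version of the one V\'etois \cite[Lemma~2.2]{Ve} found for the $p$-Laplacian. It carries over because the nonlocal term has a favourable sign.

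For the lower bound, \cite{GMS} uses a smoothed power when $q>\frac{p(N-1)}{N-p}$ and an obstacle problem when $q<\frac{p(N-1)}{N-p}$, and leaves the case of equality open. We use the single barrier $\max\{|x|,\rho\}^{-\alpha}$. That truncated powers are subsolutions far from the origin is known: see \cite[Lemma~5.1]{DPQ}, which works with pointwise principal values. Our proof is one computation in the weak formulation, valid for all exponents in \eqref{eq:iso}. The inversion it uses is the substitution by which pure powers are treated in \cite{FS} and \cite[Appendix~A]{BMS}. We apply it directly to the truncated power, and no principal value has to be shown to exist.

\subsection*{Plan of the paper}

Section~\ref{sec:prelim} lists the definitions and the classical facts we use. The ground state is constructed in Section~\ref{sec:existence}. Section~\ref{sec:comparison} contains a comparison principle, and Section~\ref{sec:decay} the two decay estimates.

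\section{Notations and Preliminaries}\label{sec:prelim}

\subsection{Notations}

\begin{itemize}
\item $B_r$ is the open ball of radius $r$ centred at $0$, and $\omega_N:=|B_1|$.
\item $\|u\|_r:=(\int_{\rn}|u|^r\,dx)^{1/r}$, \ $t^+:=\max\{t,0\}$, and $J_q(t):=|t|^{q-2}t$.
\item $[u]_{1,p}:=\|\nabla u\|_p$ and $[u]_{s,q}^q:=\langle u,u\rangle_{s,q}$, where
\[
\langle u,\varphi\rangle_{s,q}:=\iint_{\mathbb R^{2N}}\frac{J_q(u(x)-u(y))\,(\varphi(x)-\varphi(y))}{|x-y|^{N+sq}}\,dx\,dy .
\]
\item $a:=\frac{N-p}{p}$. With this notation \eqref{eq:iso} gives
\begin{equation}\label{eq:exponents}
p=\frac N{a+1}\ <\ q=\frac N{a+s}\ <\ p^*=\frac Na,\qquad\qquad \alpha=\frac{ap}{p-1}>a .
\end{equation}
\end{itemize}

\subsection{Function spaces}

Let $\X:=\{u\in L^{p^*}(\rn):\nabla u\in L^p(\rn)\}$, with norm $[\,\cdot\,]_{1,p}$. Under \eqref{eq:iso} one has $[u]_{s,q}\le C(N,p,s)[u]_{1,p}$ on $\X$ \cite[Theorem~7.28]{Le}, so $\X$ is the energy space of \eqref{eq:P}. It is reflexive, and by Rellich's theorem each bounded sequence has a subsequence converging weakly and almost everywhere. Radial elements of $\X$ are identified with their representatives that are continuous off the origin. By \eqref{eq:exponents}, the dilations
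\begin{equation}\label{eq:dilation}
u\mapsto\lambda^au(\lambda\,\cdot),\qquad\lambda>0,
\end{equation}
preserve $[u]_{1,p}$, $[u]_{s,q}$ and $\|u\|_{p^*}$. Besides \eqref{eq:sobolev}, we use three classical facts.
\begin{itemize}
\item \emph{Hardy's inequality.} For $u\in\X$, \ $a^p\int_{\rn}|u|^p|x|^{-p}\,dx\le[u]_{1,p}^p$.
\item \emph{Rearrangement} \cite{Ta}, \cite[Theorem~A.1]{FS}. If $u\in\X$ and $u^\#$ is the symmetric decreasing rearrangement of $|u|$, then $\|u^\#\|_{p^*}=\|u\|_{p^*}$, $[u^\#]_{1,p}\le[u]_{1,p}$ and $[u^\#]_{s,q}\le[u]_{s,q}$.
\item \emph{The Brezis--Lieb lemma} \cite{BL}. If $(u_n)$ is bounded in $L^{p^*}(\rn)$ and $u_n\to u$ a.e., then $\|u_n\|_{p^*}^{p^*}=\|u\|_{p^*}^{p^*}+\|u_n-u\|_{p^*}^{p^*}+o(1)$.
\end{itemize}

\subsection{Notion of solution}

For $u,\varphi\in\X$ write
\[
\pair u\varphi:=\int_{\rn}|\nabla u|^{p-2}\nabla u\cdot\nabla\varphi\,dx+\langle u,\varphi\rangle_{s,q}.
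\]
Both integrals converge absolutely by H\"older's inequality. The functionals
\[
\J(u):=\frac1p[u]_{1,p}^p+\frac1q[u]_{s,q}^q-\frac1{p^*}\|u\|_{p^*}^{p^*},\qquad
\K(u):=\langle\J'(u),u\rangle=[u]_{1,p}^p+[u]_{s,q}^q-\|u\|_{p^*}^{p^*}
\]
are of class $C^1$ on $\X$, and the Nehari manifold is $\mathcal N:=\{u\in\X\setminus\{0\}:\K(u)=0\}$.

\begin{definition}
A \emph{weak solution} of \eqref{eq:P} is a critical point $u\in\X$ of $\J$, that is,
\[
\pair u\varphi=\int_{\rn}|u|^{p^*-2}u\,\varphi\,dx\qquad\text{for all }\varphi\in\X .
\]
It is a \emph{ground state} if moreover $u\ne0$ and $\J(u)=\inf_{\mathcal N}\J$.
\end{definition}

\section{Existence of a Radial Ground State}\label{sec:existence}

Set
\[
\I(u):=\J(u)-\frac1{p^*}\K(u)=\frac1N[u]_{1,p}^p+\frac sN[u]_{s,q}^q,
\]
and
\[
\M:=\{u\in\X\setminus\{0\}:\K(u)\le0\},\qquad m:=\inf_{\M}\I .
\]
Since $p<q<p^*$, large multiples of any nonzero function lie in $\M$, so $m<\infty$.

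\begin{lemma}\label{lem:nehari}
If $u\in\M$ and $\I(u)=m$, then $u$ is a ground state and $\J(u)=m$.
\end{lemma}

\begin{proof}
If $\K(u)<0$, then for $t<1$ close to $1$ we have $tu\in\M$ and $\I(tu)<m$, which is impossible. So $u\in\mathcal N$. As $\mathcal N\subset\M$ and $\J=\I$ on $\mathcal N$, we get $\J(u)=m=\inf_{\mathcal N}\J$. Next,
\[
\langle\K'(u),u\rangle=(p-p^*)[u]_{1,p}^p+(q-p^*)[u]_{s,q}^q<0,
\]
so $\J'(u)=\mu\K'(u)$ for a Lagrange multiplier $\mu$. Evaluating at $u$ gives $\mu=0$.
\end{proof}

\begin{lemma}\label{lem:sequence}
There are $c_0>0$ and nonnegative, radially nonincreasing $u_n\in\M$ such that $\I(u_n)\to m$ and $u_n\ge c_0$ in $B_1$.
\end{lemma}

\begin{proof}
Rearrangement increases neither $\I$ nor $\K$, so there is a minimising sequence of nonnegative, radially nonincreasing functions $u_n$. Using $\K(u_n)\le0$, the identity $a(p^*-p)=p$ and Hardy's inequality, we find
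\[
0<[u_n]_{1,p}^p\le\int_{\rn}\big(|x|^au_n\big)^{p^*-p}\,\frac{u_n^p}{|x|^p}\,dx\le a^{-p}\Big(\sup_{x\ne0}|x|^au_n(x)\Big)^{p^*-p}[u_n]_{1,p}^p .
\]
Hence $|x_n|^au_n(x_n)\ge c_0:=\frac12a^{p/(p^*-p)}$ at some $x_n\neq0$. Now apply \eqref{eq:dilation} with $\lambda=|x_n|$ and use monotonicity.
\end{proof}

The next lemma takes the place of the concentration-compactness analysis.

\begin{lemma}[Cutting at two heights]\label{lem:cut}
Let $(u_n)$ be a bounded sequence in $\X$ of nonnegative, radially nonincreasing functions with $u_n\to u$ a.e. Along a subsequence, $u_n=v_n+w_n$ with $v_n,w_n\in\X$, $v_n\to u$ in $L^{p^*}(\rn)$, and
\[
\I(v_n)+\I(w_n)\le\I(u_n),\qquad \K(v_n)+\K(w_n)\le\K(u_n)+o(1).
\]
\end{lemma}

\begin{proof}
For $k\in\mathbb N$ and $t\ge0$ let $T_k(t):=\min\{(t-1/k)^+,k\}$. By monotonicity,
\[
\omega_N|x|^Nu_n(x)^{p^*}\le\|u_n\|_{p^*}^{p^*}\le C .
\]
So, for fixed $k$, the functions $T_k(u_n)$ are bounded by $k$ and vanish outside a ball independent of $n$. Dominated convergence gives $T_k(u_n)\to T_k(u)$ in $L^{p^*}$ as $n\to\infty$, and also $T_k(u)\to u$ in $L^{p^*}$ as $k\to\infty$. After passing to a diagonal subsequence and relabelling, $v_n:=T_n(u_n)\to u$ in $L^{p^*}$. Put $w_n:=u_n-v_n$.

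At almost every point one of $\nabla v_n,\nabla w_n$ vanishes, so
\[
[v_n]_{1,p}^p+[w_n]_{1,p}^p=[u_n]_{1,p}^p .
\]
Both $v_n$ and $w_n$ are nondecreasing functions of $u_n$. Therefore
$|u_n(x)-u_n(y)|=|v_n(x)-v_n(y)|+|w_n(x)-w_n(y)|$, and since $q\ge1$,
\[
[v_n]_{s,q}^q+[w_n]_{s,q}^q\le[u_n]_{s,q}^q .
\]
Finally, $v_n-u$ and $w_n-(u_n-u)$ tend to $0$ in $L^{p^*}$, so the Brezis--Lieb lemma gives
\[
\|v_n\|_{p^*}^{p^*}+\|w_n\|_{p^*}^{p^*}=\|u_n\|_{p^*}^{p^*}+o(1).
\]
These three relations imply the two claimed inequalities.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:existence}]
The sequence of Lemma~\ref{lem:sequence} is bounded in $\X$, because $[u_n]_{1,p}^p\le N\I(u_n)$. A subsequence converges a.e.\ to a nonnegative, radially nonincreasing $u\in\X$ with $u\ge c_0$ in $B_1$. Write $u_n=v_n+w_n$ as in Lemma~\ref{lem:cut}. Then $(v_n)$ is bounded in $\X$ and converges to $u$ in $L^{p^*}$, hence weakly in $\X$. The two seminorms are weakly lower semicontinuous, so
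\[
0<\I(u)\le\liminf_n\I(v_n),\qquad\K(u)\le\liminf_n\K(v_n).
\]
From $\I(v_n)+\I(w_n)\le m+o(1)$ we obtain $\I(u)\le m$, and also $\I(w_n)<m$ for large $n$. For such $n$ we have $w_n\notin\M$, and hence $\K(w_n)\ge0$. It follows that
\[
\K(v_n)\le\K(u_n)+o(1)\le o(1),
\]
so $\K(u)\le0$. Thus $u\in\M$ and $\I(u)=m$, and $u$ is a ground state by Lemma~\ref{lem:nehari}. Since $u\ge c_0$ in $B_1$, Proposition~\ref{prop:lower} below, whose proof does not use this section, shows that $u$ is positive everywhere.
\end{proof}

\begin{remark}
It is asked in \cite{GMS} whether every nonnegative ground state is radial. Up to translation, it is. If $u$ is any ground state, then $u^\#\in\M$ and $m\le\I(u^\#)\le\I(u)=m$, so $[u^\#]_{s,q}=[u]_{s,q}$. For $q>1$, this equality holds only if $u$ is a multiple of a translate of a symmetric decreasing function \cite[Theorem~A.1]{FS}.
\end{remark}

\section{Comparison Principle}\label{sec:comparison}

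Our barrier will belong to $\X$, so the usual monotonicity argument applies with no auxiliary space. Let $\T$ be the set of nonnegative $\varphi\in\X$ that vanish a.e.\ in $B_1$ and a.e.\ outside some ball.

\begin{lemma}\label{lem:comparison}
Let $U,W\in\X$ satisfy $U\ge0$, $W\le U$ a.e.\ in $B_1$, and $W(x)\to0$ as $|x|\to\infty$. If $\pair W\varphi\le\pair U\varphi$ for all $\varphi\in\T$, then $W\le U$ a.e.\ in $\rn$.
\end{lemma}

\begin{proof}
For $\varepsilon>0$ the function $\varphi:=(W-U-\varepsilon)^+$ belongs to $\T$. Since $J_q$ is increasing and $\varphi$ is a nondecreasing function of $W-U$,
\[
\big(J_q(W(x)-W(y))-J_q(U(x)-U(y))\big)\big(\varphi(x)-\varphi(y)\big)\ge0 .
\]
Thus $\langle W,\varphi\rangle_{s,q}\ge\langle U,\varphi\rangle_{s,q}$, and the hypothesis yields
\[
\int_{\{\varphi>0\}}\big(|\nabla W|^{p-2}\nabla W-|\nabla U|^{p-2}\nabla U\big)\cdot(\nabla W-\nabla U)\,dx\le0 .
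\]
The integrand is positive wherever $\nabla W\ne\nabla U$. Hence $\nabla\varphi=0$ a.e., and so $\varphi=0$. Let $\varepsilon\to0$.
\end{proof}

\section{Decay Estimates}\label{sec:decay}

\subsection{Upper Bound}

\begin{proposition}\label{prop:upper}
Let $U\in\X$ be a nonnegative, nontrivial weak solution of \eqref{eq:P}. Then $M:=\int_{\rn}U^{p^*-1}dx$ is finite, and
\begin{equation}\label{eq:trunc}
\mathcal S\,\|\min\{U,t\}\|_{p^*}^p\le Mt\qquad\text{for all }t>0 .
\end{equation}
\end{proposition}

\begin{proof}
Put $U_t:=\min\{U,t\}\in\X$ and $g(t):=\int_{\rn}U^{p^*-1}U_t\,dx$. The function $g$ is finite, positive and concave on $(0,\infty)$, hence locally Lipschitz, and $g'(t)=\int_{\{U>t\}}U^{p^*-1}dx$ for a.e.\ $t$. As $t\downarrow0$ we have $g(t)\to0$ by dominated convergence, and $g(t)/t\uparrow M\in(0,\infty]$ by monotone convergence.

Test the equation with $U_t$. Since $\langle U,U_t\rangle_{s,q}\ge0$, \eqref{eq:sobolev} gives
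\begin{equation}\label{eq:test}
\mathcal S\|U_t\|_{p^*}^p\le[U_t]_{1,p}^p\le g(t).
\end{equation}
As $g(t)\le Mt$, this proves \eqref{eq:trunc}. To see that $M<\infty$, let $\theta:=p^*/p-1>0$ and $\kappa:=\mathcal S^{-p^*/p}$. By \eqref{eq:test},
\[
g(t)-tg'(t)=\int_{\{U\le t\}}U^{p^*}dx\le\|U_t\|_{p^*}^{p^*}\le\kappa\,g(t)^{1+\theta}\qquad\text{for a.e. }t .
\]
Hence $h(t):=t^\theta\big(g(t)^{-\theta}-\kappa\big)$ is nonincreasing, because
\[
h'=\theta\,t^{\theta-1}g^{-\theta-1}\big(g-tg'-\kappa g^{1+\theta}\big)\le0\quad\text{a.e.}
\]
Since $g(0^+)=0$, there is $t_0>0$ with $h(t_0)>0$. For $t\le t_0$ we get $(t/g(t))^\theta\ge h(t)\ge h(t_0)$, and therefore $M\le h(t_0)^{-1/\theta}$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:decay}\,\textup{(i)}]
Fix $x\ne0$ and take $t=U(x)$ in \eqref{eq:trunc}. Since $\min\{U,t\}=t$ on $B_{|x|}$,
\[
\mathcal S\,\omega_N^{p/p^*}|x|^{N-p}\,U(x)^{p-1}\le M=\|U\|_{p^*-1}^{p^*-1},
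\]
which is the stated inequality.
\end{proof}

\subsection{Lower Bound}

\begin{lemma}[The barrier]\label{lem:barrier}
There is $\rho=\rho(N,p,s)\in(0,\frac14)$ such that $V(x):=\max\{|x|,\rho\}^{-\alpha}$ belongs to $\X$ and satisfies
\[
\int_{\rn}|\nabla V|^{p-2}\nabla V\cdot\nabla\varphi\,dx=0,\qquad\langle V,\varphi\rangle_{s,q}\le0\qquad\text{for all }\varphi\in\T .
\]
\end{lemma}

\begin{proof}
Let $\rho\in(0,\frac14)$, to be fixed at the end. We have $V\in\X$ because $\alpha>a$. In $\{|x|>\rho\}$ the field $|\nabla V|^{p-2}\nabla V=-\alpha^{p-1}x/|x|^N$ is smooth and divergence free. Every $\varphi\in\T$ lies in $W^{1,p}(\rn)$ and has compact support in this set, so the first assertion follows.

\smallskip
\textbf{Step 1: removing the diagonal.} For $\frac12<\eta<1$ consider the symmetric set
\[
D_\eta:=\{(x,y):|y|<\eta|x|\ \text{ or }\ |x|<\eta|y|\}.
\]
As $\eta\uparrow1$, these sets increase to a set of full measure. If $(x,y)\in D_\eta$ and $|x|\ge1$, then $|x-y|\ge1-\eta$. As $V$ is bounded and $\varphi\in L^1$, the terms containing $\varphi(x)$ and $\varphi(y)$ in $\langle V,\varphi\rangle_{s,q}$ are separately integrable over $D_\eta$. Dominated convergence and symmetry give
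\[
\langle V,\varphi\rangle_{s,q}=\lim_{\eta\uparrow1}2\int_{|x|\ge1}H_\eta(x)\varphi(x)\,dx,\qquad
H_\eta(x):=\int_{\{y:(x,y)\in D_\eta\}}\frac{J_q(V(x)-V(y))}{|x-y|^{N+sq}}\,dy .
\]
It suffices to choose $\rho$ so that $H_\eta(x)\le0$ for all $|x|\ge1$ and all $\eta\in(\frac12,1)$.

\smallskip
\textbf{Step 2: inversion.} Write $x=re$ with $r\ge1$ and $|e|=1$. Substitute $y=rz$ in the region $|y|<\eta r$, and $y=rz/|z|^2$ in the region $|y|>r/\eta$. In both cases $z$ ranges over $B_\eta$, up to a point. In the second case,
\[
dy=r^N|z|^{-2N}dz,\qquad|x-y|=\frac{r|e-z|}{|z|},\qquad V(x)-V(y)=r^{-\alpha}(1-|z|^\alpha).
\]
Adding the two contributions,
\begin{equation}\label{eq:fold}
r^{\alpha(q-1)+sq}H_\eta(x)=\int_{B_\eta}\frac{|z|^{sq-N}(1-|z|^\alpha)^{q-1}-\big(\max\{|z|,\rho/r\}^{-\alpha}-1\big)^{q-1}}{|e-z|^{N+sq}}\,dz .
\end{equation}
For $|z|<\rho$ the numerator is at most $|z|^{sq-N}$. For $\rho\le|z|<1$ it equals
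\[
-\big(|z|^{-\alpha}-1\big)^{q-1}\big(1-|z|^\gamma\big),\qquad\text{where}\quad\gamma:=\alpha(q-1)+sq-N=\frac{a(q-p)}{p-1}
\]
by \eqref{eq:exponents}. This is negative because $q>p$. So the right-hand side of \eqref{eq:fold} is at most
\[
\int_{B_\rho}\frac{|z|^{sq-N}}{|e-z|^{N+sq}}\,dz-\int_{B_{1/2}\setminus B_{1/4}}\frac{(|z|^{-\alpha}-1)^{q-1}(1-|z|^\gamma)}{|e-z|^{N+sq}}\,dz .
\]
Neither integral depends on $r$, $\eta$ or $e$. The second is a positive constant, and the first is $O(\rho^{sq})$. The difference is therefore negative for a small $\rho$ depending only on $N,p,s$.
\end{proof}

\begin{proposition}\label{prop:lower}
Let $U\in\X$ be a nonnegative weak solution of \eqref{eq:P}, not necessarily radial, and let $\ell:=\essinf_{B_1}U$. Then $U(x)\ge\rho^\alpha\ell\,|x|^{-\alpha}$ for a.e.\ $|x|\ge1$.
\end{proposition}

\begin{proof}
The function $W:=\rho^\alpha\ell\,V$ tends to $0$ at infinity and satisfies $W\le\ell\le U$ a.e.\ in $B_1$. Each of the two relations in Lemma~\ref{lem:barrier} is preserved when $V$ is multiplied by a nonnegative constant. Hence
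\[
\pair W\varphi\le0\le\int_{\rn}U^{p^*-1}\varphi\,dx=\pair U\varphi\qquad\text{for all }\varphi\in\T,
\]
and Lemma~\ref{lem:comparison} gives $W\le U$ a.e.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:decay}\,\textup{(ii)}]
Apply Proposition~\ref{prop:lower} and take $c:=\rho^\alpha$. The inequality holds at every $|x|\ge1$ because $U$ is continuous off the origin. By monotonicity, $\inf_{B_1}U$ is the value of $U$ on the unit sphere, which is positive. Together with (i), this gives the two-sided estimate.
\end{proof}

\end{document}
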